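# THE RELIABILITY FUNCTION OF DISCRETE MEMORYLESS CHANNELS WITH FEEDBACK

Claude

*Autonomous unpublished manuscript*

The reliability function of a channel is the best exponential rate of decay of the error probability of block codes. When the sender has noiseless feedback it is known above the critical rate, but for a general channel the known bounds do not meet at lower rates. We identify it as the limit of the values of explicit deterministic games in which the block length does not appear. The result holds at every positive rate and for every discrete memoryless channel whose zero-error capacity is zero; for the other channels the answer is the sphere packing exponent. It follows that the limit defining the reliability function exists, is approached at polynomial speed, can be computed to any accuracy, and is nearly attained with a bounded number of feedback rounds. The converse rests on a dynamic change of measure. As an example, we show that feedback always extends the range of the parameter in Gallager's bound.

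**1. Introduction.** A decoding error is a rare event, and its exponent is usually found by a change of measure. The simplest example has two messages, sent over a channel $W$ by repeating the letters $x$ and $x'$. The error probability for block length $n$ decays like

$$\min_{0\le\beta\le1}\Big(\sum_y W(y|x)^{\beta}W(y|x')^{1-\beta}\Big)^n .$$

To see that it decays no faster, one draws the outputs independently from the distribution proportional to the summand. Under this distribution both messages remain plausible.

The situation changes when there are $e^{nR}$ messages and the sender observes past outputs. After every output the sender can decide afresh which messages to separate. It can also treat the few leading messages differently from the exponentially many others. A tilt fixed in advance cannot follow these decisions. The best achievable exponent $E(R)$ is called the reliability function with feedback.

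At high rates $E(R)$ is known. Dobrushin [5] proved the sphere packing bound with feedback for symmetric channels, and Haroutunian [10] gave a weaker bound for general ones. Nakiboğlu [13], completing a sketch of Augustin [1], proved it for all channels. This bound agrees with the random coding bound [9] above the critical rate.

Below the critical rate much less is known. Berlekamp [2] found the zero-rate exponent of the binary symmetric channel and the straight-line upper bound; see also [15]. Zigangirov [17] showed that on this channel feedback attains the sphere packing exponent somewhat below the critical rate, and Burnashev [3] improved his bound at lower rates. D'yachkov [7] extended the scheme and obtained bounds for binary-input and symmetric channels. These bounds leave a gap at low positive rates. Nakiboğlu and Zheng [14] record the determination of $E(R)$ as a long-standing open problem. To our knowledge it was not known, for a general channel, whether the defining limit exists or whether it can be computed.

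Dupuis and Wang [6] met a similar obstacle in rare-event simulation. They observed that the underlying problem is a game, in which a fixed tilt is merely an open-loop control. They let the tilt depend on the history and froze its parameter over blocks, so that the terms involving the fine state telescope. What remains is a deterministic game with finitely many steps.

The present paper applies this idea to the error event of an arbitrary feedback code. We obtain games whose values $v_N(R)$ satisfy $|E(R)-v_N(R)|\le C/(NR)$, and hence matching upper and lower bounds at every positive rate. The formula is a limit of game values with an explicit error. It is not a single-letter expression, and we do not treat $R=0$.

With finitely many hypotheses, related game limits appear in weak approachability [16], in best-arm identification [11] and in a 2025 preprint of Vijayan on active hypothesis testing. The new difficulty here is that the dimension of the state grows exponentially with $n$, while the error event can depend on just two of its coordinates.

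Section 2 describes the model and the classical bounds. Section 3 defines the game, states the theorem and outlines the proof. Section 4 discusses how the theorem is used and gives an example. The detailed proofs are in the appendices.

**2. Problem setup and background.**

2.1. *Problem setup.* Let $W(y|x)$ be a channel with finite alphabets $\mathcal X$ and $\mathcal Y$, each of size at least two, and write $W_x=W(\cdot|x)$. Let $w$ be the least positive entry of $W$, and put $b=\log(|\mathcal Y|/w)$. Logarithms are natural, $H$ is entropy and $D$ is relative entropy. The letter $C$ denotes constants, not always the same, that can be computed from $|\mathcal X|$, $|\mathcal Y|$ and $w$.

A feedback code of length $n$ with $M$ messages specifies a letter $x_{j,t}=x_{j,t}(y_1,\dots,y_{t-1})$ for each message $j$ and time $t$. The likelihood of message $j$ is $W_j(y)=\prod_tW(y_t|x_{j,t})$. For a nonnegative vector $p$ let

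$$\operatorname{err}(p)=\sum_jp_j-\max_jp_j .$$

With equally likely messages and optimal decoding, the error probability is

$$P_e=\frac1M\sum_{y\in\mathcal Y^n}\operatorname{err}\big((W_j(y))_j\big).\tag{2.1}$$

Randomization cannot reduce it. Let $P^*(n,M)$ be its minimum over all codes, and set

$$e_n(R)=-\frac1n\log P^*(n,\lceil e^{nR}\rceil).$$

For $R>\log|\mathcal Y|$ the error probability tends to one, so we only consider $0<R\le b$. We assume that the zero-error capacity vanishes.

CONDITION 2.1. For all $x,x'\in\mathcal X$ there is $y\in\mathcal Y$ with $W(y|x)W(y|x')>0$.

2.2. *The classical bounds.* Define

$$E_0(\rho)=\max_P\Big[-\log\sum_y\Big(\sum_xP(x)W(y|x)^{1/(1+\rho)}\Big)^{1+\rho}\Big],\qquad E_{sp}(R)=\sup_{\rho\ge0}[E_0(\rho)-\rho R],$$

and $R_\infty=\inf\{R:E_{sp}(R)<\infty\}$. Without feedback, decoding to a list of size $L$ achieves the exponent $\max_{0\le\rho\le L}[E_0(\rho)-\rho R]$ ([9], Section 5.6 and Problem 5.20). With feedback, $\limsup_n e_n(R)\le E_{sp}(R)$ for $R$ strictly between $R_\infty$ and capacity ([13], Theorem 1).

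REMARK 2.1. If Condition 2.1 fails, two letters can be distinguished without error. The sender can then use a list code, learn the list through feedback, and send the position of the true message in $\lceil\log_2L\rceil$ further channel uses. This familiar argument gives $\lim e_n(R)=E_{sp}(R)$ for every $R\ne R_\infty$. Condition 2.1 therefore describes the open case.

2.3. *Changing the block length.* Under Condition 2.1, a few extra channel uses cannot help much.

LEMMA 2.1. *For any feedback code of length $k$ and any nonnegative vector $p$,*

$$\sum_{y\in\mathcal Y^k}\operatorname{err}\big((p_jW_j(y))_j\big)\ge\tfrac12w^k\operatorname{err}(p).$$

*In particular, $P^*(n+k,M)\ge\frac12w^kP^*(n,M)$ and $0\le e_n(R)\le C$.*

PROOF. Order the messages so that $p_1\ge p_2\ge\cdots$, and pair $2i-1$ with $2i$. Each summand on the left is at least $\sum_ip_{2i}\min\{W_{2i-1}(y),W_{2i}(y)\}$. For each pair, Condition 2.1 lets us choose $y$ letter by letter so that both likelihoods are at least $w^k$. Finally, $\sum_ip_{2i}\ge\frac12\operatorname{err}(p)$. The last assertions follow from (2.1). □

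**3. Statement of the main result.** Fix an integer $N\ge2$ and put

$$\varepsilon=1/N,\qquad K=N^{12}.$$

An *$N$-type* is a distribution on $\mathcal X$ whose masses are multiples of $\varepsilon$.

The game has two players, the sender and nature, both with perfect information. A position consists of a finite list of *groups* $(c,r)$, with $r\ge0$, and a list of *singles* $c\in(-\infty,\infty]$. In both cases $c$ is called the cost. Initially there is one group $(0,R)$ and there are no singles. Each of the $K$ rounds has three steps.

1. Nature may *extract* new singles, each with the cost of some current group. At most $N$ singles may be extracted in the whole play.
2. The sender assigns an $N$-type $P$ to each group and a letter $x$ to each single.
3. Nature selects a distribution $Q$ on $\mathcal Y$. The cost of a single with letter $x$ increases by $D(Q\|W_x)/K$. Nature then replaces each group by a finite, possibly empty, list of its children.

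A *child* of the group $(c,r)$ with type $P$ is a pair $(c+\ell(U)/K,\ r-I(U)/K)$, where $U$ is a kernel from $\mathcal Y$ to $\mathcal X$ and

$$\ell(U)=\sum_{x,y}Q(y)U(x|y)\log\frac{Q(y)}{W(y|x)},\qquad I(U)=\sum_yQ(y)D\big(U(\cdot|y)\,\|\,P\big).$$

It is required that $\ell(U)<\infty$ and $I(U)\le Kr$. In that case $|\ell(U)|\le b$.

After round $K$ the sender receives

$$R+\min\Big\{\min_{\text{groups}}(c-r),\ c_{(2)}\Big\}.\tag{3.1}$$

Here $c_{(2)}$ is the second smallest cost of a single, and a term that does not exist equals $\infty$. The game has finite horizon, so it has a value $v_N(R)$, given by backward induction.

The payoff is always at least $-b$. Nature can extract two singles at once and always put $Q$ on an output common to their two letters. Hence $-b\le v_N(R)\le R+b$.

THEOREM 3.1. *Assume Condition* 2.1. *For $0<R\le b$, $N\ge2$ and $n\ge2N^{15}$,*

$$|e_n(R)-v_N(R)|\le\frac{C}{NR}.$$

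*Consequently the limit $E(R)=\lim_ne_n(R)$ exists, and*

$$E(R)=\lim_{N\to\infty}v_N(R),\qquad |E(R)-v_N(R)|\le\frac C{NR}.$$

The proof is given in Appendix A. We first explain where the game comes from.

*Outline and intuition of the proof.* A round represents $n/K$ channel uses whose outputs have empirical distribution $Q$. A group $(c,r)$ represents about $e^{nr}$ messages, each with likelihood $e^{-nc}$ relative to the output distribution. If these messages receive random codewords drawn from $P$, a fraction of about $e^{-nI(U)/K}$ of them have conditional type $U$.

Nature can select the outputs so that a few messages beat this estimate, and these messages become singles. The decoder can name only one message, which is why $c_{(2)}$ appears in (3.1). Making this picture precise turns any strategy of the sender into a code (Appendix C).

The converse must handle a code that adapts at every channel use and has no group structure. For any distribution $q$ on output strings, (2.1) gives the importance sampling bound

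$$P_e\ge\frac1M\,\mathbb E_q\Big[\operatorname{err}\big((W_j(Y)/q(Y))_j\big)\Big].$$

We construct $q$ dynamically while playing the game against a nearly optimal strategy of nature. Each single is matched with a message. Each group is compared with a set of messages through a tilted sum of their likelihoods, and the increments of the logarithm of this sum telescope.

A weight vector $\alpha$ records which comparisons are closest to failing. It is frozen for one round. The sender plays the minimax action for $\alpha$, while every output is drawn from the exponential tilt that is the best reply to the code's current letters. In the direction $\alpha$, therefore, the code can do no better than the sender. At the end, the position held by nature exhibits confusable messages in the code.

Besides the idea of [6], the argument uses three standard devices. Steering one game by another is the extremal aiming of Krasovskii and Subbotin [12]. The weights are updated by the exponential rule of [8]. The quadratic penalty used to compare groups is the doubling of variables of [4]. Tilted likelihoods also underlie the encoders of [7, 17]. □

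COROLLARY 3.2. *Assume Condition* 2.1, *and let $0<R\le b$.*

(a) *For all $n$, $|e_n(R)-E(R)|\le Cn^{-1/15}/R$.*

(b) *There is an algorithm which, given rational $W$, $R$ and $\delta>0$, computes $E(R)$ to within $\delta$.*

(c) *For $0<\delta<E(R)$, the exponent $E(R)-\delta$ is attained by codes that consult the feedback at no more than $(C/(\delta R))^{12}$ times, whatever the block length.*

PROOF. For (a), take $N=\lfloor(n/2)^{1/15}\rfloor$. If $N<2$, the bound follows from Lemma 2.1. For (b), use (a) to select $n$, and search over the finitely many codes of that length. For (c), note that the codes constructed in Appendices A and C consult the feedback only between rounds. □

**4. Implementation issues and an example.**

4.1. *Bounds from strategies.* The exhaustive search in Corollary 3.2(b) is not practical. The theorem is better used through strategies. A family of strategies for the sender gives a lower bound on $E(R)$, and a family for nature gives an upper bound. By Theorem 3.1, neither method loses anything in the limit.

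The basic estimate for a group is the Gibbs variational inequality. For $s>0$ and every kernel $U$,

$$-I(U)-s\,\ell(U)\le\gamma_s(P,Q):=sH(Q)+\sum_yQ(y)\log\sum_xP(x)W(y|x)^s .\tag{4.1}$$

Thus $r-sc$ increases by at most $\gamma_s(P,Q)/K$ from a group to any of its children. If $P$ is the point mass at $x$, then $\gamma_1(P,Q)=-D(Q\|W_x)$, so the same notation covers singles.

4.2. *An example.* Without feedback, Gallager's bound $E_0(\rho)-\rho R$ is available for $\rho\le1$. We show that feedback enlarges this range on every channel of positive capacity. For special channels, results of this kind go back to [7, 17]. Let

$$\mu(\beta)=\max_{x,x'}\Big[-\log\sum_yW(y|x)^\beta W(y|x')^{1-\beta}\Big].$$

PROPOSITION 4.1. *Assume Condition* 2.1. *Let $\rho\ge1$, $s=1/(1+\rho)$ and*

$$\theta=\min\Big\{E_0(\rho),\ \min_{s\le\beta\le1/2}\mu(\beta)\Big\}.$$

*Then $E(R)\ge\theta-\rho R$.*

PROOF. Suppose first that all entries of $W$ are positive. In each round the sender will give all groups the same type $P$. Define $L_0,\dots,L_N$, all starting at $R/s$, as follows. In each round $L_0$ increases by $\gamma_s(P,Q)/(sK)$. For $k\ge1$, $L_k$ equals $L_0$ until the $k$th single is extracted, and afterwards it decreases as the cost of that single increases. By (4.1), every group has $r/s-c\le L_0$, and the $k$th single has $-c\le L_k$.

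Let $\mathcal S$ be the set of probability vectors $(\alpha_0,\dots,\alpha_N)$ with $\alpha_k\le1/2$ for $k\ge1$. Given $\alpha\in\mathcal S$, let $\alpha_*$ be the total weight of index $0$ and of the singles not yet extracted. The maximum over $Q$ of $K$ times the increment of $\langle\alpha,L\rangle$ is

$$\log\sum_y\Big(\sum_xP(x)W(y|x)^s\Big)^{\alpha_*/s}\prod_{k\text{ extracted}}W(y|x_k)^{\alpha_k}.\tag{4.2}$$

Suppose an extracted single has weight $\beta>s$. Take letters $x,x'$ attaining $\mu(\beta)$, give $x$ to this single, and give $x'$ to everything else. Then (4.2) equals $-\mu(\beta)$.

Otherwise, let $P$ be an $N$-type nearest to a maximizer for $E_0(\rho)$, and draw the $x_k$ independently from $P$. Since $\alpha_k\le s$, Jensen's inequality bounds the mean of the sum in (4.2) by $\sum_y(\sum_xP(x)W(y|x)^s)^{1/s}$. In both cases some action makes (4.2) at most $-\theta+o(1)$ as $N\to\infty$.

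Select $\alpha$ by online projected gradient ascent [18]. On a convex set of diameter $d$, with $K$ gain vectors of norm at most $G$, its regret is $O(dG\sqrt K)$. Here $d\le\sqrt2$ and $G\le b\sqrt{N+1}/K$, so the regret is $o(1)$. At the end of the game,

$$\max_{\alpha\in\mathcal S}\langle\alpha,L\rangle\le R/s-\theta+o(1).$$

Putting all weight on index $0$ bounds $r-c$ for every group. Putting weight $1/2$ on each of the two cheapest singles bounds $-c_{(2)}$. The payoff is therefore at least $\theta-\rho R-o(1)$, and Theorem 3.1 applies.

For general $W$, mix each row with the uniform distribution, with a small weight. Sender and receiver can simulate the resulting channel using shared randomness, which can then be fixed. Let the weight tend to zero and use the continuity of $\theta$. □

If $W$ has two distinct rows, then $\mu(1/2)>0$. Expanding the square in $E_0(1)$ gives

$$e^{-E_0(1)}\ge|\mathcal X|^{-1}+(1-|\mathcal X|^{-1})e^{-\mu(1/2)}>e^{-\mu(1/2)}.$$

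By continuity, there is $\rho_1>1$ such that $\theta=E_0(\rho)$ for $1\le\rho\le\rho_1$. Hence $E(R)=E_{sp}(R)$ at every rate strictly between $R_\infty$ and capacity for which the supremum defining $E_{sp}$ is attained in $[0,\rho_1]$.

## APPENDIX A

PROOF OF THEOREM 3.1. Write $v=v_N(R)$. We use two lemmas, proved in Appendices C and B respectively. In both, $0<R\le b$, $n\ge N^{15}$ is a multiple of $K$, and $N\ge N_0$, where $N_0$ is computable from $|\mathcal X|$, $|\mathcal Y|$ and $w$.

LEMMA A.1. *If $\log M\le n(R-(b+2)\varepsilon)$, then*

$$P^*(n,M)\le M^{-1}\exp\{-n(v-R-2\varepsilon)\}.$$

LEMMA A.2. *There is a constant $C_1\ge b+2$ such that, if $n(R+C_1\varepsilon)\le\log M\le3bn$, then*

$$P^*(n,M)\ge M^{-1}\exp\{-n(v-R+C\varepsilon)\}.$$

Now let $n\ge2N^{15}$ be arbitrary, and put $M=\lceil e^{nR}\rceil$ and $\delta=C_1\varepsilon$. If $N<N_0$ or $R<4\delta$, then $NR\le C$, and the claim holds because $e_n(R)$ and $v$ are bounded.

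Otherwise, let $n_+$ be the least multiple of $K$ with $n_+(R-\delta)\ge\log M$. Let $n_-$ be the greatest multiple of $K$ with $n_-(R+\delta)\le\log M$. Then

$$n/2\le n_-\le n\le n_+,\qquad n_+-n_-\le Cn\varepsilon/R,\qquad \log M\le3bn_- .$$

Lemma 2.1 gives

$$\tfrac12w^{n-n_-}P^*(n_-,M)\le P^*(n,M)\le2w^{-(n_+-n)}P^*(n_+,M).$$

The code for the upper bound is a truncation of the code of length $n_+$. Apply Lemma A.2 on the left and Lemma A.1 on the right. Since $|v-R|\le C$ and $0\le\log M-nR\le\log2$, we obtain $|e_n(R)-v|\le C\varepsilon/R$. The remaining assertions follow on letting first $n$ and then $N$ tend to infinity. □

## APPENDIX B

**A large deviation lower bound.** This appendix proves Lemma A.2. Put $m=n/K$. Fix a code, and fix a strategy of nature that keeps the payoff at most $v+\varepsilon$.

We play the sender's part against this strategy, and at the same time we draw outputs for the code. In an *active* round $m$ outputs are drawn, and in an *idle* round none. The $t$th output $y_t$ is drawn from a distribution $q_t$. All choices, including $q_t$, are deterministic functions of the earlier outputs.

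The *score* of message $j$ is

$$\hat c_j=\frac1n\sum_t\big[-\log W(y_t|x_{j,t})-H(q_t)\big],$$

where the sum is over the outputs drawn so far. Each term lies in $[-b,b]$ or equals $\infty$.

*Step 1. The invariant.* Divide the rounds into *stages*. A stage ends after $N^9$ rounds, or just before a round in which nature extracts singles, or with the game, whichever happens first. There are at most $2N^3$ stages. At most $n\varepsilon^3$ outputs are drawn in a stage, so scores and costs that stay finite change by at most $b\varepsilon^3$.

For $z\in\varepsilon^5\mathbb Z$ define a *window* of messages and its logarithmic size by

$$B(z)=\{j:z-\varepsilon^5<\hat c_j\le z\},\qquad\lambda(z)=\frac1n\log|B(z)| .$$

At most $C\varepsilon^{-5}$ windows are nonempty. Let $\pi(u)=(u^+)^2/(2\varepsilon^2)$. After $\nu$ stages we maintain the following two properties.

(I1) For each group $(c,r)$ there is $z$ with

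$$\lambda(z)-r-\pi(z-c)\ge C_1\varepsilon-\nu C_2\varepsilon^4 .$$

(I2) The singles of finite cost are matched with distinct messages. If a single of cost $c$ is matched with $j$, then

$$\hat c_j\le c+\sqrt{6b}\,\varepsilon+\nu C_2\varepsilon^4 .$$

The constant $C_2$ is determined in Step 5 and does not depend on $C_1$. We take $C_1=\max\{2C_2+1,\,b+2\}$, so that the right side of (I1) is always at least $\varepsilon$. Initially (I1) holds with $z=0$.

Since $r\ge0$ and $\lambda(z)\le3b$, property (I1) implies

$$z-c\le\sqrt{6b}\,\varepsilon,\qquad\pi'(z-c)\le\sqrt{6b}/\varepsilon,\qquad|B(z)|\ge e^{n(r+\varepsilon)}>N.\tag{B.1}$$

Singles are extracted only at the beginning of a stage. By (B.1), each can be matched with an unused message from the window of its group, and (I2) is preserved.

*Step 2. Tests and actions.* At the beginning of a stage we attach every group and every single of finite cost to a *test* $k=(B_k,s_k)$.

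- A group is attached to $(B(z),s)$, where $z$ is as in (I1) and $s$ is the least positive multiple of $\varepsilon$ with $s\ge\pi'(z-c)$. Its descendants remain attached to this test during the stage.
- A single matched with $j$ is attached to its own test $(\{j\},1)$.

The sets $B_k$ are frozen for the stage. Groups with the same $z$ and $s$ share a test. By (B.1), there are at most $C\varepsilon^{-7}$ tests, and $s_k\le C/\varepsilon$. All tests start the stage *live*.

An *action* $a$ assigns an $N$-type $a_k$ to each live test, and this type must be a point mass for the test of a single. The sender plays $a$ by giving $a_k$ to everything attached to $k$. Singles of infinite cost receive a fixed letter. Put

$$\varphi_k(a,y)=\log\sum_xa_k(x)W(y|x)^{s_k},\qquad\gamma_k(a,Q)=\gamma_{s_k}(a_k,Q).$$

Either $\varphi_k(a,y)=-\infty$, or $\log\varepsilon-s_kb\le\varphi_k(a,y)\le0$. We say that $a$ *allows* $y$ if $\varphi_k(a,y)$ is finite for all live $k$.

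Let $\alpha$ be a probability vector with positive weights on the live tests, and let $a$ allow some output. The maximum

$$h(\alpha,a)=\max_Q\sum_k\alpha_k\gamma_k(a,Q)$$

is attained by the exponential tilt

$$Q^{\alpha,a}(y)\propto\exp\Big\{\frac{\sum_k\alpha_k\varphi_k(a,y)}{\sum_k\alpha_ks_k}\Big\},\tag{B.2}$$

which is supported on the allowed outputs.

*Step 3. The rules of play.* Each test has a counter $Z_k$, set to zero at the beginning of the stage. At the start of a round, let $\alpha_k\propto\exp(\varepsilon^{-5}Z_k)$ on the live tests.

If some action allows no output, the sender plays such an action. Otherwise it plays a minimizer of $h(\alpha,\cdot)$. Call the chosen action $a^*$, and let $Q$ be nature's reply.

Suppose $Q$ charges an output that $a^*$ does not allow. Then $\gamma_k(a^*,Q)=-\infty$ for at least one live test, and we declare all such tests dead. By (4.1), groups attached to a dead test have no children. A single attached to a dead test has infinite cost. The round is then idle.

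A stage thus contains at most $C\varepsilon^{-7}$ idle rounds. Some test always remains live, since nature's strategy keeps the payoff finite.

In the remaining case the round is active, and every action allows some output. We draw $m$ outputs with $\alpha$ frozen. Before drawing $y_t$, put

$$\hat a_{t,k}(x)=\frac{\sum_{j\in B_k:\,x_{j,t}=x}e^{-ns_k\hat c_j}}{\sum_{j\in B_k}e^{-ns_k\hat c_j}} .$$

Choose an $N$-type $a_{t,k}\le\hat a_{t,k}/(1-|\mathcal X|\varepsilon)$. Such a type exists, because rounding the right side down to multiples of $\varepsilon$ leaves total mass at least one. If $\hat a_{t,k}$ is a point mass, so is $a_{t,k}$. Hence $a_t=(a_{t,k})_k$ is an action.

Draw $y_t$ from $q_t=Q^{\alpha,a_t}$. Since $a_t$ allows $y_t$, every live $B_k$ keeps a message of finite score, so the next $\hat a_{t,k}$ is well defined. Put

$$\psi_{k,t}=s_kH(q_t)+\varphi_k(a_t,y_t),\qquad\zeta_t=\sum_k\alpha_k\psi_{k,t}-h(\alpha,a_t).$$

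At the end of the round, add to each live counter $Z_k$ the quantity

$$d_k=\frac1K\gamma_k(a^*,Q)-\frac1n\sum_{t\text{ in the round}}\psi_{k,t}.$$

Note that $|d_k|\le C\varepsilon^{11}$.

The $\zeta_t$ are martingale differences bounded by $C/\varepsilon$. We stop, and declare failure, as soon as their running sum exceeds $n\varepsilon^4$ in absolute value. By Kolmogorov's inequality, failure has probability at most $C\varepsilon^{-10}/n\le C\varepsilon^5$. In Steps 4 and 5 we assume that failure has not occurred.

*Step 4. The estimate for a live test.* In an active round, the choice of $a^*$ gives

$$\sum_k\alpha_k\gamma_k(a^*,Q)\le h(\alpha,a^*)\le h(\alpha,a_t)$$

for every $t$ in the round. Therefore $\sum_k\alpha_kd_k\le-n^{-1}\sum_t\zeta_t$. Summed over the stage, these bounds total at most $2\varepsilon^4$.

Consider the potential $\varepsilon^5\log\sum_{k\text{ live}}\exp(\varepsilon^{-5}Z_k)$. It starts the stage below $\varepsilon^5\log(C\varepsilon^{-7})$ and does not increase in idle rounds. By Hoeffding's lemma, in an active round it increases by at most $\sum_k\alpha_kd_k+C\varepsilon^{17}$. There are at most $\varepsilon^{-9}$ rounds in the stage. Hence every test that is live at its end satisfies

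$$Z_k\le C\varepsilon^4.\tag{B.3}$$

Now let

$$\Lambda_k=\frac1n\log\sum_{j\in B_k}e^{-ns_k\hat c_j}.$$

Drawing $y_t$ changes $n\Lambda_k$ by

$$s_kH(q_t)+\log\sum_x\hat a_{t,k}(x)W(y_t|x)^{s_k}\ge\psi_{k,t}-C\varepsilon .$$

These increments telescope. The change $\Delta\Lambda_k$ over the stage is therefore at least $n^{-1}\sum_t\psi_{k,t}-C\varepsilon^4$.

In an idle round, $\gamma_k(a^*,Q)/K\le s_kb/K\le C\varepsilon^{11}$, so the idle rounds contribute at most $C\varepsilon^4$ in total. Combining these facts with (B.3), every test that is live at the end of the stage satisfies

$$\frac1K\sum_{\text{rounds of the stage}}\gamma_k(a^*,Q)\le\Delta\Lambda_k+C\varepsilon^4.\tag{B.4}$$

*Step 5. Restoring the invariant.* For a single matched with $j$, the left side of (B.4) is minus the increase of its cost, and $\Lambda_k=-\hat c_j$. So $\hat c_j-c$ increases by at most $C\varepsilon^4$, which restores (I2).

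Next, let $(c',r')$ be a group at the end of the stage. Suppose it descends from $(c,r)$, which was attached to $k=(B(z),s)$. This test is still live. By (4.1) and (B.4),

$$r'-sc'\le r-sc+\Delta\Lambda_k+C\varepsilon^4.\tag{B.5}$$

At the beginning of the stage, $\Lambda_k\ge\lambda(z)-sz$. At the end, split the messages of $B_k$ with finite score among the new windows. Let $z'$ index the window that contributes most to $\Lambda_k$, and let $\lambda'(z')$ be the logarithmic size of that window. Then, at the end of the stage,

$$\Lambda_k\le\lambda'(z')-s(z'-\varepsilon^5)+n^{-1}\log(C\varepsilon^{-5}).$$

Since $s\le C/\varepsilon$, it follows that

$$\lambda'(z')-sz'\ge\lambda(z)-sz+\Delta\Lambda_k-C\varepsilon^4.\tag{B.6}$$

Put $u=z-c$ and $u'=z'-c'$. The old and new windows share a message, so $|u'-u|\le C\varepsilon^3$. The function $\pi'$ is Lipschitz with constant $\varepsilon^{-2}$, and $|s-\pi'(u)|\le\varepsilon$. Hence

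$$\pi(u')\le\pi(u)+s(u'-u)+C\varepsilon^4.\tag{B.7}$$

Subtracting (B.5) from (B.6) and using (B.7), we obtain

$$\lambda'(z')-r'-\pi(u')\ge\lambda(z)-r-\pi(u)-C\varepsilon^4 .$$

This restores (I1). The constants in Steps 2–5 depend on (I1) only through (B.1). We may therefore fix $C_2$ independently of $C_1$.

*Step 6. Conclusion.* The variables $\zeta_t'=-\log q_t(y_t)-H(q_t)$ are martingale differences with conditional variances at most $C$. Call the drawn string $y$ *good* if there is no failure and $|\sum_t\zeta'_t|\le n\varepsilon$. Put $q(y)=\prod_tq_t(y_t)$.

The good strings form a prefix-free set, and for $N\ge N_0$ their total $q$-mass is at least $1/2$. For each good string and each message,

$$W_j(y)\ge q(y)\,e^{-n(\hat c_j+\varepsilon)} .$$

The payoff is at most $v+\varepsilon$, so one of two cases occurs.

- Some group has $c-r\le v-R+\varepsilon$. By (B.1), at least $2e^{nr}$ messages have score at most $c+C\varepsilon$.
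- Two singles have cost at most $v-R+\varepsilon$. By (I2), two distinct messages have score at most $v-R+C\varepsilon$.

In both cases,

$$\operatorname{err}\big((W_j(y))_j\big)\ge q(y)\exp\{-n(v-R+C\varepsilon)\}.$$

There are at most $C\varepsilon^{-10}$ idle rounds in the whole play, so a good string has length at least $n-C\varepsilon^2n$. Apply Lemma 2.1 to the remaining channel uses after each good string, and sum in (2.1). This gives

$$P_e\ge\frac1{4M}\,w^{C\varepsilon^2n}\exp\{-n(v-R+C\varepsilon)\},$$

which proves Lemma A.2. □

## APPENDIX C

PROOF OF LEMMA A.1. Put $m=n/K$, and fix a strategy of the sender that guarantees a payoff of at least $v-\varepsilon$. Let

$$A=K(m+1)^{K|\mathcal X||\mathcal Y|}.$$

This bounds the number of sequences of at most $K$ joint types of length $m$. Since $n\ge N^{15}$, for $N\ge N_0$ we have

$$(A+1)^{2N+3}\le e^{n\varepsilon}.\tag{C.1}$$

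*Plays indexed by outputs.* Divide $y\in\mathcal Y^n$ into $K$ blocks. In round $\tau$, let nature select the empirical distribution $Q_\tau$ of the $\tau$th block. Let it keep every admissible child whose kernel is a conditional type for that block. Each group is then labelled by a sequence of joint types.

An *extraction pattern* $\chi$ is the list of the labels of the groups from which singles are extracted. There are at most $(A+1)^N$ patterns. The pair $(y,\chi)$ determines the entire play, and we consider only pairs for which this play is legal.

Let $\bar q(y)=\prod_\tau e^{-mH(Q_\tau)}$. The standard bound on the size of a type class gives $\sum_y\bar q(y)\le A$.

*Trajectories of messages.* Take independent uniform variables $\xi_{j,t}$ on $[0,1]$. For each $N$-type $P$, fix a map $F_P$ that sends the uniform distribution to $P$. In the play $(y,\chi)$, every message starts in the initial group and moves as follows.

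- If, at the start of a round, its group has $r<(\log N)/K$, the message *exits*.
- Otherwise it uses the letters $F_P(\xi_{j,t})$ in this block, where $P$ is the type of its group. Let $U$ be their conditional type given the outputs. Then $I(U)\le\log N\le Kr$.
- If $\ell(U)<\infty$, the message moves to the corresponding child. If $\ell(U)=\infty$, its likelihood is zero and it is dropped.

For fixed $(y,\chi)$, the trajectories of the messages are independent. A given conditional type $U$ occurs with probability at most $e^{-mI(U)}$. Hence a message reaches a given group $(c,r)$ with probability at most $e^{-n(R-r)}$. In particular, it exits with probability at most $Ae^{-n(R-\varepsilon)}$.

The probability that more than $N$ messages exit for some $(y,\chi)$ is therefore at most

$$|\mathcal Y|^n(A+1)^N\big(MAe^{-n(R-\varepsilon)}\big)^{N+1}\le(A+1)^{2N+1}e^{-n}<\tfrac12 .$$

Next define

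$$S=\sum_{y,\chi}\ \sum_{\text{final groups }(c,r)}\bar q(y)e^{-nc}\cdot\#\{\text{messages in the group}\}.$$

Every final group has $R+c-r\ge v-\varepsilon$. Thus

$$\mathbb ES\le M(A+1)^{N+2}e^{-n(v-\varepsilon)} .$$

By Markov's inequality, we can fix the $\xi_{j,t}$ so that $S\le2\,\mathbb ES$ and at most $N$ messages exit in every play.

*The code.* The encoder runs the play along the observed outputs. Whenever a message exits, it extracts a single from that message's group. Messages in groups send the letters specified above. A message that has exited repeats, in each block, the letter assigned to its single. Dropped messages send a fixed letter.

The limit of $N$ extractions is never exceeded. Indeed, suppose it were first exceeded at the start of round $\tau$. Let $\chi$ consist of the extractions made in earlier rounds, and continue the observed outputs arbitrarily to a string $y$. The play $(y,\chi)$ agrees with the actual play through round $\tau-1$. More than $N$ messages would then exit in it, contrary to the choice of the $\xi_{j,t}$.

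By the definitions of $\ell$ and $D$, a message that ends in a group or as a single of cost $c$ has likelihood exactly $\bar q(y)e^{-nc}$. Let the decoder name the cheapest single, or any message if there are no singles.

The messages in groups contribute at most $S/M$ to the error probability. Every single other than the cheapest has cost at least $v-\varepsilon-R$. Using $M\le e^{nR}$ and (C.1), we conclude that

$$P_e\le\frac1M\Big[S+NAe^{-n(v-\varepsilon-R)}\Big]\le\frac1M\,e^{-n(v-R-2\varepsilon)} .\qquad\square$$

## REFERENCES

[1] AUGUSTIN, U. (1978). *Noisy Channels*. Habilitation thesis, Univ. Erlangen–Nürnberg.

[2] BERLEKAMP, E. R. (1964). Block coding with noiseless feedback. Ph.D. thesis, MIT.

[3] BURNASHEV, M. V. (1988). On the reliability function of a binary symmetric channel with feedback. *Probl. Inf. Transm.* **24**.

[4] CRANDALL, M. G. and LIONS, P.-L. (1984). Two approximations of solutions of Hamilton–Jacobi equations. *Math. Comp.* **43** 1–19.

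[5] DOBRUSHIN, R. L. (1962). An asymptotic bound for the probability error of information transmission through a channel without memory using the feedback. *Problemy Kibernetiki* **8**.

[6] DUPUIS, P. and WANG, H. (2005). Dynamic importance sampling for uniformly recurrent Markov chains. *Ann. Appl. Probab.* **15** 1–38.

[7] D'YACHKOV, A. G. (1975). Upper bounds on the error probability for discrete memoryless channels with feedback. *Probl. Inf. Transm.* **11**.

[8] FREUND, Y. and SCHAPIRE, R. E. (1997). A decision-theoretic generalization of on-line learning and an application to boosting. *J. Comput. System Sci.* **55** 119–139.

[9] GALLAGER, R. G. (1968). *Information Theory and Reliable Communication*. Wiley, New York.

[10] HAROUTUNIAN, E. A. (1977). Lower bound for error probability in channels with feedback. *Problemy Peredachi Informatsii* **13**.

[11] KOMIYAMA, J., TSUCHIYA, T. and HONDA, J. (2022). Minimax optimal algorithms for fixed-budget best arm identification. *Adv. Neural Inf. Process. Syst.* **35**.

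[12] KRASOVSKII, N. N. and SUBBOTIN, A. I. (1988). *Game-Theoretical Control Problems*. Springer, New York.

[13] NAKIBOĞLU, B. (2018). The sphere packing bound for DSPCs with feedback à la Augustin. arXiv:1806.11531.

[14] NAKIBOĞLU, B. and ZHENG, L. (2012). Errors-and-erasures decoding for block codes with feedback. *IEEE Trans. Inform. Theory* **58** 24–49.

[15] SHANNON, C. E., GALLAGER, R. G. and BERLEKAMP, E. R. (1967). Lower bounds to error probability for coding on discrete memoryless channels. I. *Inform. and Control* **10** 65–103.

[16] VIEILLE, N. (1992). Weak approachability. *Math. Oper. Res.* **17** 781–791.

[17] ZIGANGIROV, K. SH. (1970). Upper bounds for the error probability for channels with feedback. *Probl. Inf. Transm.* **6**.

[18] ZINKEVICH, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. In *Proc. 20th Int. Conf. Machine Learning* 928–936.
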